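\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
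\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Mod}[1]{\,\left(\textup{mod}\;#1\right)}

\begin{document}
\title{Ramanujan complexes in $PU(3)$ and the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evra and Parzanchevski extended the Lubotzky--Phillips--Sarnak construction from $PU(2)$ to $PU(3)$, using a lattice over the Gaussian integers. The Ramanujan property of its Cayley complexes, and the golden gate property on the whole of $PU(3)$, were left conditional on a conjecture about levels in Arthur packets. We prove both unconditionally, and show that the Cayley complex of level $N$ is Ramanujan precisely when $4\nmid N$. This reflects a general law: for a definite unimodular Hermitian lattice of rank three over any CM field, a principal congruence subgroup satisfies the naive Ramanujan conjecture if and only if its level is not divisible by the relative discriminant. The conjecture on levels itself turns out to be false at every prime which does not split in $\Q[i]$.
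\end{abstract}

\section{Introduction}

The Ramanujan graphs and the optimal generators of $PU(2)$ found by Lubotzky, Phillips and Sarnak \cite{LPS86,LPS88} come from one arithmetic group, which acts simply-transitively on a tree, and all of whose congruence subgroups obey the Ramanujan conjecture. In three variables the last property is lost, because unitary groups have non-tempered automorphic representations of infinite dimension \cite{HPS79}. By Rogawski \cite{Rog90}, these lie in certain Arthur packets (A-packets). One then has to decide at which levels they occur.

Evra and Parzanchevski \cite{EP22} constructed a simply-transitive lattice $\Lambda_p$ in $PGU_3(\Z[1/p])$. They proved that its Schreier quotients on finite projective planes and Hermitian curves are Ramanujan, and that its generators are golden gates modulo a finite subgroup of $PU(3)$. For the Cayley quotients of prime level $q>5$, and for $PU(3)$ itself, they assumed a conjecture formulated with Feigon \cite[Conj.~5.10]{EP22}. Evra, Feigon, Maurischat and Parzanchevski \cite{EFMP} later treated three other lattices. Two of them have Ramanujan Cayley quotients and one does not, while the case of $\Lambda_p$ remained conditional. Recent work in more variables avoids the question, by density estimates \cite{DEP} or by using division algebras \cite{DMZ}.

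Our first theorem settles the case of $\Lambda_p$ at every level. For an odd prime $p$ put $p'=p$ if $p\equiv1\Mod4$ and $p'=p^2$ otherwise, and following \cite{EP22} let
\[
S_p=\left\{g\in M_3(\Z[i])\ \middle|\ gg^*=p'I,\ \ g\text{ non-scalar},\ \ g_{11}\equiv g_{22}\equiv g_{33}\equiv1\Mod{2+2i}\right\}.
\]
Let $\Lambda_p$ be the group generated by $S_p$ in $PGU_3(\Z[1/p])$, and $\B$ the Bruhat--Tits building of $PGU_3(\Q_p)$. For $N\geq1$ prime to $p$, let $\Lambda_p(N)$ consist of the elements of $\Lambda_p$ which are scalar modulo $N$, and put
\[
G_{p,N}=\Lambda_p/\Lambda_p(N),\qquad X^{p,N}=\Lambda_p(N)\backslash\B .
\]

\begin{thm}\label{thm:main}
Let $p$ be an odd prime and let $N\geq1$ be prime to $p$.
\begin{enumerate}
\item The set $S_p$ is a golden gate set for $PU(3)$. The spectrum of its Hecke operator on $L^2_0(PU(3))$ lies in the spectrum of the corresponding operator on $\B$.
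\item For $p\equiv1\Mod4$, the two-dimensional complex $X^{p,N}$, whose one-skeleton is $Cay(G_{p,N},S_p)$, is Ramanujan if and only if $4\nmid N$.
\item For $p\equiv3\Mod4$, the $(p^3+1,p+1)$-biregular graph $X^{p,N}$, whose non-backtracking $2$-walks on the hyperspecial side form $Cay(G_{p,N},S_p)$, is Ramanujan if and only if $4\nmid N$.
\end{enumerate}
\end{thm}

Taking $N$ to be an odd prime gives the conclusion of \cite[Thm.~1.2]{EP22} with no hypothesis. We use the word Ramanujan in the strong sense, which involves all geometric operators (see \S\ref{sub:ram}). The distinction matters in (3), since the weaker condition on the adjacency spectrum alone holds at all levels by \cite{EFMP}.

The number $4$ in Theorem \ref{thm:main} is the discriminant of $\Q[i]$, up to sign. To state the general result, let $E/F$ be a CM extension with relative discriminant $\fd\subseteq\OO_F$, let $L$ be a totally positive-definite unimodular Hermitian $\OO_E$-lattice of rank three, and let $G$ be its special unitary group. For a nonzero ideal $\fn\subseteq\OO_F$ and a prime $\fp\nmid\fn\fd$, let $\B$ be the building of $G(F_\fp)$, and put
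\[
\Delta_\fp(\fn)=\left\{g\in G(F)\ \middle|\ (g-1)L_v\subseteq\fn L_v\text{ for all finite }v\neq\fp\right\}.
\]
We call such a group \emph{Ramanujan in all weights} if the naive Ramanujan conjecture at $\fp$ holds for it with arbitrary archimedean component (Definition \ref{def:ram}). This is the property needed for gates, whereas complexes involve only the trivial archimedean component.

\begin{thm}\label{thm:disc}
In the above notation:
\begin{enumerate}
\item $\Delta_\fp(\fn)$ is Ramanujan in all weights if and only if $\fd\nmid\fn$.
\item If $F=\Q$, then $\Delta_\fp(\fn)\backslash\B$ is Ramanujan if and only if $\fd\nmid\fn$.
\item For general $F$, the quotient $\Delta_\fp(\fn)\backslash\B$ is Ramanujan if $\fd\nmid\fn$. It is not Ramanujan if $\fd\mid\fn$, except possibly for $\fn$ in a finite set which depends only on $E$.
\end{enumerate}
\end{thm}

Exceptions in (3) do occur (Remark \ref{rem:exception}), and we do not list them. Part (1) comes from a local criterion for an arbitrary level $\prod_vK_v$ (Theorem \ref{thm:local-global}), combined with the following result, which holds in every residual characteristic.

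\begin{thm}\label{thm:local}
Let $E/F$ be a ramified quadratic extension of $\ell$-adic fields, with maximal ideal $\fQ\subset\OO_E$ and different $\fQ^d$. Let $L$ be a unimodular Hermitian lattice of rank three, and $K[m]$ the kernel of reduction modulo $\fQ^m$ on $SU(L)$. Some member of some A-packet has a nonzero $K[m]$-fixed vector if and only if $m\geq2d-1$.
\end{thm}

At a non-split prime, an A-packet consists of a non-tempered representation $\pi^n$ and a supercuspidal one $\pi^s$. The conjecture of \cite{EP22} predicts that a subgroup of $PU_3(\Z_p)$ which fixes a nonzero vector in $\pi^s$ also fixes one in $\pi^n$. Theorem \ref{thm:main} could not have been obtained by proving it:

\begin{thm}\label{thm:conj}
For every prime $p$ which does not split in $\Q[i]$, there are an A-packet $\{\pi^n,\pi^s\}$ of $U_3(\Q_p)$ with trivial central character, and an open subgroup $K'\leq PU_3(\Z_p)$, such that $(\pi^s)^{K'}\neq0$ and $(\pi^n)^{K'}=0$. For $p=2$ one can take $K'$ to be normal.
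\end{thm}

Let us indicate how the proofs go. Gelbart and Rogawski \cite{GR91} showed that both members of an A-packet are pieces of Weil representations, so they can be treated together. The restriction of a Weil representation to $SL_2(F)\cong SU_{1,1}$ is a multiple of the classical representation on $C_c^\infty(E)$. For $E=\Q_2[i]$, a function fixed by the principal congruence subgroup of level $4$ in $SL_2(\Z_2)$ is, after scaling, a function on $\frac12\OO_E/\OO_E$, so it is even. A function fixed by $-I$ is odd, because $-1$ is not a norm. The $2$-adic level of $\Lambda_p$ contains both this congruence subgroup and $-I$, and therefore fixes no nonzero vector. In the other direction, we find fixed vectors in lattice models (\S\ref{sec:levels}) and turn them into automorphic forms by means of theta functions (\S\ref{sec:global}). Theorem \ref{thm:main} is deduced in \S\ref{sec:gates}.

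The use of a unit which is not a norm comes from \cite[Props.~5.7, 5.11]{EP22}, where it is applied to $\pi^n$. A-packets were exhibited at explicit levels in \cite{EFMP}, and by Dimitrov and Ramakrishnan \cite{DR15,DR25} for Picard modular surfaces. The exponent $2d-1$ is the least conductor of a character of $E^\times$ extending the quadratic character of $F^\times$, and it is already visible in the levels of \cite{DR15}. The construction of forms on unitary groups from theta functions of CM abelian varieties goes back at least to Shimura \cite{Shi79}.

\section{Preliminaries}

In this section we fix notation and state the results from the literature which we use.

\subsection{Arithmetic unitary groups}

Let $E/F$ be a CM extension and $(V,h)$ a totally positive-definite Hermitian space of dimension three, with $h$ linear in the first variable. We fix a unimodular lattice $L\subset V$; one always exists after rescaling $h$. Write $U=U(V)$, $G=SU(V)$ and $P$ for the adjoint group. Let $G_v=G(F_v)$ and $G_\infty=\prod_{v\mid\infty}G_v$, and similarly for $U$ and $P$. We denote by $\A$ and $\A_f$ the adeles and finite adeles of $F$.

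Let $\fp\nmid\fd$ be a prime, and let $K^\fp=\prod_{v\neq\fp}K_v$ be a compact open subgroup of the finite adelic points of $G$ away from $\fp$. Then $\Delta=G(F)\cap K^\fp$ is a cocompact lattice in $G_\fp$ and in $G_\infty\times G_\fp$. As $G_\fp$ is not compact, strong approximation gives
\begin{equation}\label{eq:sa}
L^2\big(\Delta\backslash(G_\infty\times G_\fp)\big)=L^2\big(G(F)\backslash G(\A)\big)^{K^\fp}.
\end{equation}

\subsection{Ramanujan graphs, complexes and gates}\label{sub:ram}

A representation of $G_\fp$ or $P_\fp$ is \emph{spherical} if some hyperspecial subgroup fixes a nonzero vector in it.

\begin{defn}\label{def:ram}
A unitary representation of $G_\fp$ or $P_\fp$ is \emph{Ramanujan} if each of its irreducible spherical subrepresentations is one-dimensional or tempered. The group $\Delta$ is \emph{Ramanujan in all weights} if the representation \eqref{eq:sa} of $G_\fp$ is Ramanujan.
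\end{defn}

For a cocompact lattice $\Lambda\leq P_\fp$, the quotient $\Lambda\backslash\B$ is called Ramanujan if the nontrivial spectrum on it of every $P_\fp$-equivariant adjacency operator lies in the spectrum of that operator on $\B$ \cite[Def.~2.4]{EP22}. Cells are counted with multiplicity when the quotient is not simplicial. This holds if and only if $L^2(\Lambda\backslash P_\fp)$ is Ramanujan: see \cite{LSV05,KLW10} for split $\fp$, \cite{EFMP} for inert $\fp$, and also \cite[Cor.~4.1, Rem.~4.2]{EP22}.

An irreducible representation of $U_\fp$ or $P_\fp$ restricts to a finite sum of conjugate irreducible representations of $G_\fp$. These are tempered, or one-dimensional, exactly when the original one is. The kernel of $G_\fp\to P_\fp$ lies in every hyperspecial subgroup, and the image has finite index. Let $\overline\Delta$ be the image of $\Delta$ in $P$. Inducing from the image of $G_\fp$, we see that $\Delta\backslash\B=\overline\Delta\backslash\B$ is Ramanujan if and only if $L^2(\Delta\backslash G_\fp)$ is. In the same way, if $\Delta$ is Ramanujan in all weights then $L^2(\overline\Delta\backslash(P_\infty\times P_\fp))$ is Ramanujan, and hence so is $\Delta\backslash\B$.

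Golden gate sets are defined in \cite[Def.~2.8]{EP22} by four conditions: almost-optimal almost-covering, navigation, approximation and growth. For $S_p$, the last three do not involve the conjecture on levels. We take them from \cite[\S6]{EP22} as they stand, and our contribution concerns the first.

\subsection{The Weil representation}\label{sub:weil}

Here and in \S\ref{sec:levels}, $F$ is a finite extension of $\Q_\ell$ and $E$ is a quadratic \'etale $F$-algebra. Let $\fq$ be the maximal ideal of $\OO_F$, $\fQ=(\varpi)$ the Jacobson radical of $\OO_E$, $E^1$ the group of elements of norm one, and $\varepsilon$ the quadratic character of $F^\times$ attached to $E$. Writing $\OO_E=\OO_F[\theta]$, we see that the different $\fQ^d$ has the generator $\theta-\bar\theta$, of trace zero. The discriminant and the conductor of $\varepsilon$ both equal $\fq^d$.

Fix a nontrivial character $\psi$ of $F$. For $\delta\in E^\times$ of trace zero, a Hermitian space $(V,h)$ carries the symplectic form $\langle x,y\rangle=\Tr_{E/F}(\delta h(x,y))$. The Heisenberg representation is the unique irreducible smooth family of operators $\rho(x)$, $x\in V$, on a space $\cS$, with
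\begin{equation}\label{eq:heis}
\rho(x)\rho(y)=\psi\big(\tfrac12\langle x,y\rangle\big)\rho(x+y).
\end{equation}
Each unitary character $\mu$ of $E^\times$ which extends $\varepsilon$ determines a Weil representation $\omega=\omega_{\delta,\mu}$ of $U(V)$ on $\cS$, satisfying $\omega(g)\rho(x)\omega(g)^{-1}=\rho(gx)$. Up to isomorphism it depends on $\delta$ only modulo norms. Varying $\mu$ twists it by all unitary characters of the determinant, in a way which does not depend on $\delta$. So its restriction $\omega_\delta$ to $SU(V)$ is independent of $\mu$. For an orthogonal sum $V=V_1\perp V_0$, the restriction of $\omega_{\delta,\mu}$ to $U(V_1)\times U(V_0)$ is the tensor product of the Weil representations with the same $\delta$ and $\mu$. These facts and the two models below can be found in \cite[Ch.~2]{MVW}, \cite{GR91} and \cite{HKS}.

\medskip\noindent\textbf{Lattice model.} For a lattice $M\subset V$ let $M^\perp=\{x\mid\psi(\langle x,M\rangle)=1\}$. If $M\subseteq M^\perp$, the operators $\rho(x)$, $x\in M$, commute. Every locally constant function $M\to\CC^\times$ which obeys the rule \eqref{eq:heis} occurs as a joint eigenvalue. Its eigenspace has dimension $[M^\perp:M]^{1/2}$ and is irreducible under $\rho(M^\perp)$.

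\medskip\noindent\textbf{Mixed model.} A unimodular lattice $L$ of rank three has a basis $e,v_0,f$ such that
\begin{equation}\label{eq:witt}
h(e,f)=1,\qquad h(e,e)=h(f,f)=h(e,v_0)=h(f,v_0)=0,\qquad h(v_0,v_0)=\gamma^{-1},
\end{equation}
with $\gamma\in\OO_F^\times$ \cite{Jac62}. Let $N^+$ and $N^-$ be the upper and lower unitriangular subgroups of $SU(V)$ in this basis. Put $V_1=Ee+Ef$ and $V_0=Ev_0$. Then $\cS=C_c^\infty(E)\otimes\cS_0$, where $\cS_0$ is the space attached to $V_0$, and
\[
\rho(xf)\phi(y)=\phi(y+x),\qquad\rho(xe)\phi(y)=\psi(\langle yf,xe\rangle)\phi(y).
\]
The map $\ev_0\colon\phi\otimes s_0\mapsto\phi(0)s_0$ is $N^+$-invariant.

Suppose that $E$ is a field, and choose $\iota\in E^\times$ of trace zero. We identify $SL_2(F)$ with $SU(V_1)\leq SU(V)$ by $\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)\mapsto\left(\begin{smallmatrix}a_1&a_2\iota\\a_3/\iota&a_4\end{smallmatrix}\right)$, and write $u^+(x)$, $u^-(x)$ for its upper and lower elementary matrices. This group acts only on the factor $C_c^\infty(E)$. With $\psi_1(x)=\psi(\delta\iota x)$, the action satisfies (cf.\ \cite[Prop.~1.3]{JL70})
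\begin{equation}\label{eq:sl2}
u^+(x)\phi(y)=\psi_1(xy\bar y)\phi(y),\qquad\diag(t,t^{-1})\phi(y)=\varepsilon(t)\phi(ty)\quad(t\in\OO_F^\times).
\end{equation}
The Weyl element acts by a constant times the Fourier transform $\phi\mapsto\hat\phi$ with kernel $\psi_1(\Tr(y\bar z))$. A scalar $\zeta\in E^1$ of $U(V_1)$ sends $\phi(y)$ to $\mu(\zeta)\phi(\zeta^{-1}y)$.

\subsection{A-packets}

Let $\dim V=3$. For a unitary character $\chi$ of $E^1$, let $\omega[\chi]$ be the largest quotient of $\omega$ with central character $\chi$. When $E$ is a field, $E^1$ is compact and $\omega=\bigoplus_\chi\omega[\chi]$. By an A-packet we always mean the packet which Rogawski attaches to a one-dimensional representation of $U_{1,1}\times U_1$.

\begin{thm}[Gelbart--Rogawski {\cite{GR90}, \cite[\S5.1]{GR91}}]\label{thm:GR}
The representations $\omega_{\delta,\mu}[\chi]$ are irreducible. The local A-packets are the sets $\{\omega_{\delta,\mu}[\chi]\}_\delta$, where $\mu,\chi$ are fixed and $\delta$ varies modulo norms. One member $\pi^n$ is infinite-dimensional and non-tempered. If $E$ is a field there is a second member $\pi^s$, which is supercuspidal.
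\end{thm}

The next statement is global. It combines Rogawski's classification \cite[Ch.~13--14]{Rog90} with the Ramanujan--Petersson theorem for conjugate self-dual cohomological cusp forms on $GL_n$ over CM fields \cite{Shin11,Car12}. For the deduction see \cite[\S5]{EP22} and \cite{EFMP}.

\begin{thm}\label{thm:rog}
Let $E/F$ be a CM extension, $V$ totally definite of dimension three, and $\pi$ an irreducible automorphic representation of $U(V)$. Then $\pi$ is one-dimensional, or all its unramified local factors are tempered, or $\pi_v$ belongs to a local A-packet for every finite $v$.
\end{thm}

\section{Levels in A-packets}\label{sec:levels}

In this section we prove Theorems \ref{thm:local} and \ref{thm:conj}. We keep the local notation of \S\ref{sub:weil}, with $L\subset V$ unimodular of rank three, and for $m\geq0$ we put $K[m]=\{g\in SU(V)\mid(g-1)L\subseteq\fQ^mL\}$.

\begin{defn}
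A compact subgroup of $SU(V)$ is \emph{Weil-free} if it fixes no nonzero vector in $\omega_\delta$, for any $\delta$.
\end{defn}

Taking invariants under a compact group is exact on smooth representations. So by Theorem \ref{thm:GR}, a Weil-free group fixes no nonzero vector in any member of an A-packet.

\subsection{Weil-free subgroups}

\begin{lem}\label{lem:vanish}
Let $E/F$ be ramified. Let $J\leq SU(V)$ be a compact subgroup which contains $u^+(\fq^a)$, $u^-(\fq^b)$, and an element $\diag(t,t^{-1})\in SL_2(F)$ with
\[
t\in\OO_F^\times,\qquad\varepsilon(t)=-1,\qquad t-1\in\fQ^{a+b-d}.
\]
Then $J$ is Weil-free.
\end{lem}

\begin{proof}
As a representation of $SL_2(F)$, $\omega_\delta$ is a sum of copies of $C_c^\infty(E)$. So it is enough to show that a function $\phi$ fixed by the listed elements vanishes. Let $\fq^r$ be the largest fractional ideal on which $\psi_1$ is trivial, and note that $\ord_F(y\bar y)=\ord_E(y)$. By \eqref{eq:sl2}, invariance under $u^+(\fq^a)$ means that $\phi$ is supported in $\fQ^{r-a}$. Conjugating by the Weyl element, invariance under $u^-(\fq^b)$ means that $\hat\phi$ is supported in $\fQ^{r-b}$. The annihilator of $\fQ^k$ under $\psi_1(\Tr(y\bar z))$ is $\fQ^{2r-d-k}$, so $\phi$ is invariant under translation by $\fQ^{r+b-d}$. Since $(t-1)\fQ^{r-a}\subseteq\fQ^{r+b-d}$, we get $\phi(ty)=\phi(y)$ for all $y$. By \eqref{eq:sl2} the element $\diag(t,t^{-1})$ sends $\phi$ to $-\phi$, and so $\phi=0$.
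\end{proof}

\begin{cor}\label{cor:vanish}
If $E/F$ is ramified, then $K[2d-2]$ is Weil-free.
\end{cor}

\begin{proof}
Choose $\iota$ with $\ord_E\iota\in\{0,1\}$. Then $K[2d-2]$ contains $u^+(\fq^{d-1})$ and $u^-(\fq^d)$. As $\varepsilon$ has conductor $\fq^d$, there is a unit $t$ with $\varepsilon(t)=-1$ and $t-1\in\fq^{d-1}\subset\fQ^{2d-2}$. Thus $\diag(t,t^{-1})\in K[2d-2]$, and Lemma \ref{lem:vanish} applies with $a+b-d=d-1$.
\end{proof}

The next case is the one needed for $\Lambda_p$.

\begin{cor}\label{cor:gauss}
Let $E=\Q_2[i]$ and $L=\OO_E^3$ with the standard form. Let $J\leq SU(L)$ be a compact subgroup which contains $K[4]=\{g\equiv I\Mod4\}$ and
\[
g_0=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix}.
\]
Then $J$ is Weil-free.
\end{cor}

\begin{proof}
Let $v_0=(1,1,1)$. As $h(v_0,v_0)=3$ is a unit, $L=L_1\perp\OO_Ev_0$ with $L_1$ unimodular of determinant $3$. Since $-3$ is a norm, $L_1$ contains a primitive isotropic vector $e$. Choose $f'\in L_1$ with $h(e,f')=1$. For $x\in L_1$ we have $h(x,x)\equiv x_1+x_2+x_3=0\Mod{1+i}$, so $h(f',f')$ is even. Hence $e$, $v_0$ and $f=f'-\frac12h(f',f')e$ form a basis as in \eqref{eq:witt}.

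Take $\iota=i$. Then $u^\pm(4\Z_2)\subset K[4]$. The matrix $g_0$ fixes $v_0$ and is $-1$ on $L_1$, so it is the element $-I$ of $SL_2(\Q_2)$. Here $d=2$ and $\varepsilon(-1)=-1$, and Lemma \ref{lem:vanish} applies with $a=b=2$ and $t=-1$.
\end{proof}

\subsection{Fixed vectors}

We now allow $E/F$ to be split, inert or ramified. Put $c=d-1$ in the ramified case and $c=0$ otherwise, and fix
\[
\tau\in\fQ^{-c}\qquad\text{with}\qquad\tau+\bar\tau=1 .
\]
In the ramified case $\tau=\varpi/(\varpi-\bar\varpi)$ will do. Otherwise $\tau$ exists because $\Tr\OO_E=\OO_F$.

\begin{prop}\label{prop:exist}
Let $M=\fa L$ for a fractional ideal $\fa$, and suppose that $M^\perp=\fQ^{-j}M$ with $j\geq0$. Then some joint eigenspace $\cW\neq0$ of $\rho(M)$ is fixed pointwise by $K[m]$, where
\[
m=2c+\max(j,1).
\]
If $d=j=0$, then $\cW$ is fixed pointwise by $K[0]$.
\end{prop}

\begin{proof}
We first renormalize $\rho$, in order to remove the factor $\frac12$ from \eqref{eq:heis}. The form $B(x,y)=\langle\tau x,y\rangle=\langle x,\bar\tau y\rangle$ is $U(V)$-invariant, and $B(x,y)-B(y,x)=\langle x,y\rangle$. Therefore $\rho'(x)=\psi(-\frac12B(x,x))\rho(x)$ satisfies
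\[
\rho'(x)\rho'(y)=\psi(B(x,y))\rho'(x+y),\qquad\omega(g)\rho'(x)\omega(g)^{-1}=\rho'(gx).
\]
Since $\bar\tau\fQ^cM\subseteq M$, we have
\begin{equation}\label{eq:B}
\psi(B(x,y))=1\qquad(x\in M^\perp,\ y\in\fQ^cM).
\end{equation}
On $M\times M$ the bicharacter $\psi\circ B$ is symmetric, so it descends to the finite group $M/\fQ^cM$. A symmetric $2$-cocycle on an abelian group with values in $\CC^\times$ is a coboundary. Hence there is $\xi\colon M/\fQ^cM\to\CC^\times$ with $\xi(x)\xi(y)=\psi(B(x,y))\xi(x+y)$. As $B$ vanishes on $Ee$ and on $Ef$, $\xi$ is a character on the first and last summands of $M=\fa e\oplus\fa v_0\oplus\fa f$. Multiplying $\xi$ by a character of $M/\fQ^cM$, we may assume that it is trivial on both. Put
\[
\cW=\{s\in\cS\mid\rho'(y)s=\xi(y)s\text{ for all }y\in M\}.
\]

The group $K[c]$ acts trivially on $M/\fQ^cM$, so it preserves $\cW$. If $g\in K[c+j]$ and $x\in M^\perp$, then $y=gx-x\in\fQ^cM$, and by \eqref{eq:B} we have $\rho'(gx)=\rho'(x)\rho'(y)=\rho'(x)$ on $\cW$. By Schur's lemma, $K[c+j]$ acts on $\cW$ through a smooth character $\lambda$, which is invariant under conjugation by $K[c]$.

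In the mixed model $\cW$ contains $\mathbf1_\fa\otimes s_0$, where $s_0\neq0$ is a $\xi$-eigenvector for $\rho'(\fa v_0)$. The $N^+$-invariant map $\ev_0$ does not kill this vector, so $\lambda$ is trivial on $N^+\cap K[c+j]$. Exchanging $e$ and $f$, it is also trivial on $N^-\cap K[c+j]$.

Let $k=c+\max(j,1)$. By Gaussian elimination in the basis \eqref{eq:witt}, every $g\in K[k]$ is uniquely the product of a lower unitriangular, a diagonal and an upper unitriangular matrix, all congruent to $I$ modulo $\fQ^k$. The involution which defines $U(V)$ preserves these three shapes, so the factors are unitary. The diagonal one is $t(g_{11})$, where $t(\alpha)=\diag(\alpha,\bar\alpha/\alpha,1/\bar\alpha)$. Consequently
\[
\lambda(g)=\nu(g_{11})\qquad(g\in K[k]),
\]
where $\nu=\lambda\circ t$ is a smooth character of $1+\fQ^k$. It remains to show that $\nu$ is trivial on $1+\fQ^m$. Consider the unitary matrices
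\[
n^+(x)=\begin{pmatrix}1&x&-\gamma\tau x\bar x\\0&1&-\gamma\bar x\\0&0&1\end{pmatrix},\qquad
n^-(z)=\begin{pmatrix}1&0&0\\-\gamma\bar z&1&0\\-\gamma\tau z\bar z&z&1\end{pmatrix}.
\]
Let $l\geq m=k+c$, $x=\varpi^c$ and $z\in\fQ^{l-c}$. Then $n^+(x)\in K[c]$ and $n^-(z)\in K[k]$. So $g=n^+(x)n^-(z)n^+(x)^{-1}$ lies in $K[k]$ and has $\lambda(g)=1$. On the other hand,
\[
g_{11}=1-\gamma x\bar z+\gamma^2\tau^2x\bar xz\bar z\equiv1-\gamma x\bar z\Mod{\fQ^{l+1}},
\]
because $2l-2c\geq l+1$. Varying $z$, we find that $\ker\nu$ meets every coset of $1+\fQ^{l+1}$ in $1+\fQ^l$. This holds for all $l\geq m$, and $\ker\nu$ is open, so it contains $1+\fQ^m$.

Finally, if $d=j=0$ then $\lambda$ is a character of $K[0]/K[1]$, which is $SL_3$ or $SU_3$ over the residue field. This group is generated by its upper and lower unitriangular subgroups, so $\lambda=1$.
\end{proof}

Since the different has a generator of trace zero, there is always a $\delta$ for which $L^\perp=L$. Applying the proposition to $M=L$ gives:

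\begin{cor}\label{cor:exist}
If $E/F$ is ramified, then $K[2d-1]$ is not Weil-free. If $E/F$ is split or inert, then $K[0]$ is not Weil-free.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Theorem \ref{thm:GR}, the members of the A-packets are exactly the irreducible summands of the Weil representations. The claim now follows from Corollaries \ref{cor:vanish} and \ref{cor:exist}.
\end{proof}

\subsection{The conjecture on levels}

Let $F=\Q_p$, $E=\Q_p[i]$ and $L=\OO_E^3$, where $p\not\equiv1\Mod4$, and let $\psi$ have kernel $\Z_p$. The compact group $U_1(\Q_p)$ embeds in $U_1(\Q)\backslash U_1(\A)$, so its characters extend to automorphic ones. Hence every local A-packet is a component of a global one, and Theorem \ref{thm:conj} does contradict \cite[Conj.~5.10]{EP22}.

\begin{proof}[Proof of Theorem \ref{thm:conj} for $p=2$]
Take $\delta=1/2i$, so that $\langle x,y\rangle=\im h(x,y)$ and $L^\perp=L$. For $x=(a_k+b_ki)_k\in L$ put $Q(x)=\sum a_kb_k\bmod2$. Then $Q(x+y)-Q(x)-Q(y)\equiv\langle x,y\rangle$, so there is a unique line $\cW\subset\cS$ on which $\rho(x)=(-1)^{Q(x)}$ for all $x\in L$.

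We claim that $K=U_3(\Z_2)$ preserves $Q$. If $h(x,x)\equiv1\Mod4$, then one coordinate of $x$ has norm $1$ modulo $4$, and the other two both have norm $0$ or both have norm $2$ modulo $4$. In either case $Q(x)=0$. For $g\in K$, the function $Q\circ g-Q$ is additive and vanishes on the vectors of norm one. These span $L$ over $\Z_2$, which proves the claim.

It follows that $K$ acts on $\cW$ by a character $\kappa$. The center $E^1$ is a pro-$2$ group, so each of its characters is a cube, and we can choose $\mu$ so that $\kappa$ is trivial on the center. Then $\cW$ lies in the member $\omega_{\delta,\mu}[1]$ of an A-packet $\{\pi^n,\pi^s\}$. Let $K'=\ker\kappa$. As $K/K'$ is finite and abelian, it is enough to show that $\pi^n$ has no $K$-eigenvector: this gives both $(\pi^n)^{K'}=0$ and $\cW\subset\pi^s$.

Suppose that $0\neq s\in\pi^n$ transforms under $K$ by a character $\kappa'$. Since $\pi^n$ is not supercuspidal, it has a nonzero $N^+$-invariant functional $\varphi$ which is an eigenvector for the upper triangular subgroup. By the Iwasawa decomposition and irreducibility, $\varphi(s)\neq0$. By \eqref{eq:sl2}, any $u^+(F)$-invariant functional on a Weil representation factors through $\ev_0$. So $-I\in SL_2(F)$ acts on $\varphi$ by $\varepsilon(-1)=-1$. Taking $\iota=i$, we see that the character $\kappa'$ of $SL_2(\Z_2)\leq K$ is trivial on $u^+(\Z_2)$ but not on $-I$. This is impossible, since the conjugates of $u^+(\Z_2)$ generate $SL_2(\Z_2)$.
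\end{proof}

For odd $p$ we need the Weil representation in dimension one. For a character $\beta$ of $E^1$, let $a(\beta)$ be the least $a\geq0$ such that $\beta$ is trivial on $E^1\cap(1+p^a\OO_E)$. Let $\mu_0$ be the unramified quadratic character of $E^\times$, and put $\delta_k=p^k/i$ for $k=0,1$. For a unimodular Hermitian line, it is known \cite{HKS,Yang} that
\begin{equation}\label{eq:u1}
\omega_{\delta_k,\mu_0}\cong\bigoplus_{a(\beta)\equiv k\Mod2}\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conj} for $p\equiv3\Mod4$]
Let $\eta$ be a character of $E^1$ of order $p^2$, so that $a(\eta)=3$. Put $\omega_k=\omega_{\delta_k,\mu_0}\otimes(\eta\circ\det)$ and $\pi_k=\omega_k[1]$. Then $\{\pi_0,\pi_1\}$ is an A-packet. Write $C_\alpha$ for the space of $\phi\in C_c^\infty(E)$ with $\phi(\zeta^{-1}y)=\alpha(\zeta)\phi(y)$ for all $\zeta\in E^1$. The mixed model and \eqref{eq:u1} give
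\begin{equation}\label{eq:pik}
\pi_k=\bigoplus_{a(\beta)\equiv k\Mod2}C_{\beta^{-1}\eta^{-3}}\otimes\beta .
\end{equation}
The map $\ev_0$ is nonzero on $\pi_k$ when $\beta=\eta^{-3}$ appears in this sum. Hence $\pi^n=\pi_0$ if $p=3$, and $\pi^n=\pi_1$ if $p>3$. It is enough to find a subgroup $J\leq U_3(\Z_p)$ which fixes a nonzero vector in $\pi^s$ and none in $\pi^n$, since the stabilizer of that vector will then serve as $K'$.

For $p=3$, let $J=(E^1)^3$ be the diagonal subgroup in the standard orthonormal basis. By \eqref{eq:u1}, it has a nonzero fixed vector in $\omega_k$ exactly when $a(\eta^{-1})\equiv k$, that is, when $k=1$. As $J$ contains the center, this vector lies in $\pi_1=\pi^s$.

For $p>3$, use the basis \eqref{eq:witt} and $\iota=i$, so that $\psi_1(x)=\psi(p^kx)$. The element $r(\zeta)=\diag(1,\zeta,1)$ acts on the $\beta$-summand of \eqref{eq:pik} by the scalar $\beta\eta(\zeta)$. Choose $\zeta_0\in E^1$ with $\eta(\zeta_0)=\psi(-p^{-2})$, and let
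\[
J=\big\langle\,u^-(\Z_p),\ \ r(\ker\eta),\ \ u^+(p^4)r(\zeta_0)\,\big\rangle .
\]
This group preserves each summand of \eqref{eq:pik}.

For $k=0$, take $\beta=1$, and define $\phi\in C_{\eta^{-3}}$ to be $\eta^3(\zeta)$ on $p^{-3}\zeta+\OO_E$ for $\zeta\in E^1$, and zero elsewhere. Then $\hat\phi$ is supported in $\OO_E$, so $u^-(\Z_p)$ fixes $\phi$. Also $u^+(p^4)\phi=\psi(p^{-2})\phi$. Thus $J$ fixes a nonzero vector in $\pi_0=\pi^s$.

For $k=1$, suppose that $J$ fixes a nonzero vector of the $\beta$-summand, given by $\phi\in C_\alpha$ with $\alpha=\beta^{-1}\eta^{-3}$. Invariance under $r(\ker\eta)$ gives $\beta=\eta^l$ for some integer $l$. Invariance under $u^+(p^4)r(\zeta_0)$ gives
\[
p^7y\bar y\in l+1+p^2\Z_p\qquad\text{whenever }\phi(y)\neq0 .
\]
The left side is zero or has odd valuation. So $p\mid l+1$, and $\phi$ is supported in $p^{-3}\OO_E$. In particular $\alpha=\eta^{-l-3}$ has $a(\alpha)=3$. Invariance under $u^-(\Z_p)$ means that $\hat\phi$ is supported in $\OO_E$, and for $k=1$ this says that $\phi$ is invariant under translation by $p^{-1}\OO_E$. Hence $\phi$ is invariant under multiplication by $1+p^2\OO_E$, so $a(\alpha)\leq2$, a contradiction.
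\end{proof}

\section{Ramanujan-type theorems}\label{sec:global}

We return to a CM extension $E/F$, and prove Theorem \ref{thm:disc}. Let $\psi=\psi_\Q\circ\Tr_{F/\Q}$, where $\psi_\Q$ is the character of $\A_\Q/\Q$ which equals $e^{2\pi it}$ on $\R$. Fix a unitary Hecke character $\mu$ of $E$ which extends the quadratic character of $E/F$. For $\delta\in E^\times$ of trace zero, the local representations combine to representations $\rho$ and $\omega$ on $\cS_\infty\otimes\cS_f$. Here $\cS_\infty$ is a Schwartz space, and $\cS_f=\bigotimes'_v\cS_v$ is restricted with respect to $\rho(L_v)$-fixed vectors. The theta distribution is a nonzero functional $\Theta$ on $\cS_\infty\otimes\cS_f$, continuous in $\cS_\infty$, which is invariant under $\rho(V)$ and $\omega(U(F))$ \cite{Wei64,GR91}.

\subsection{A local criterion}

Let $\fp\nmid\fd$, $K^\fp=\prod_{v\neq\fp}K_v$ and $\Delta=G(F)\cap K^\fp$, and put $K_\fp=SU(L_\fp)$.

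\begin{lem}\label{lem:theta}
Let $0\neq s\in\cS_f$.
\begin{enumerate}
\item There is $s_\infty\in\cS_\infty$ with $\Theta(s_\infty\otimes s)\neq0$.
\item Suppose that $s=s^\fp\otimes s_\fp$ is fixed by $K^\fp K_\fp$. Then $\Delta$ is not Ramanujan in all weights. If $s_\infty$ in (1) can be chosen $G_\infty$-fixed, then $\Delta\backslash\B$ is not Ramanujan.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(1)} The vectors $s$ with $\Theta(\cS_\infty\otimes s)=0$ form a proper subspace of $\cS_f$, stable under $\rho(V)$. As $V$ is dense in $V\otimes\A_f$, this subspace is stable under $\rho(V\otimes\A_f)$. It vanishes by irreducibility.

\emph{(2)} Let $Z$ be the center of $U$. The continuous function $z\mapsto\Theta(\omega(z)(s_\infty\otimes s))$ on the compact group $Z(F)\backslash Z(\A)$ is not zero, so it has a nonzero Fourier coefficient at some character $\chi$. For $s'\in\cS_\fp$ and $g\in G(\A)$, put
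\[
(Ts')(g)=\int_{Z(F)\backslash Z(\A)}\Theta\big(\omega(zg)(s_\infty\otimes s^\fp\otimes s')\big)\,\overline{\chi(z)}\,dz .
\]
This is a $G_\fp$-equivariant map into \eqref{eq:sa}. It factors through $\omega_\fp[\chi_\fp]$, and $(Ts_\fp)(1)\neq0$. So $\omega_\fp[\chi_\fp]$ has a nonzero $K_\fp$-fixed vector, and cannot be supercuspidal. By Theorem \ref{thm:GR}, its restriction to $G_\fp$ is a finite sum of infinite-dimensional non-tempered irreducible representations. The image of $T$ is a sum of some of these, and it contains the spherical vector $Ts_\fp$. If $s_\infty$ is $G_\infty$-fixed, this image lies in $L^2(\Delta\backslash G_\fp)$.
\end{proof}

\begin{thm}\label{thm:local-global}
The group $\Delta$ is Ramanujan in all weights if and only if $K_v$ is Weil-free for some $v\neq\fp$.
\end{thm}

\begin{proof}
Suppose that $K_v$ is Weil-free, and let $\sigma$ be an irreducible spherical $G_\fp$-subrepresentation of \eqref{eq:sa}. The smooth vectors of the irreducible automorphic representations of $U$ span a uniformly dense subspace of the continuous functions on the compact space $U(F)\backslash U(\A)$. Their restrictions to the closed subset $G(F)\backslash G(\A)$ therefore span a dense subspace of $L^2(G(F)\backslash G(\A))$. Averaging over $K^\fp$, we find an irreducible automorphic $\pi$ and a smooth vector in $\pi^{K^\fp}$ whose restriction has a nonzero projection to $\sigma$. Thus $\pi_v^{K_v}\neq0$, and $\sigma$ is a constituent of $\pi_\fp|_{G_\fp}$.

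The hyperspecial subgroups of $G_\fp$ are conjugate under $U_\fp$, so $\pi_\fp^{K_\fp}\neq0$. The group $U(L_\fp)$ acts on this space through $\det U(L_\fp)$, a compact abelian group which embeds in $U_1(F)\backslash U_1(\A)$. Twisting $\pi$ by an automorphic character of the determinant, we may therefore assume that $\pi_\fp$ is unramified. Since $K_v$ is Weil-free, $\pi_v$ lies in no A-packet. By Theorem \ref{thm:rog}, $\pi_\fp$ is one-dimensional or tempered, and so is $\sigma$.

Conversely, suppose that no $K_v$ with $v\neq\fp$ is Weil-free. By Corollary \ref{cor:exist}, neither is $K_\fp$. For each finite $v$ choose $\delta_v$ such that $\omega_{\delta_v}$ has a nonzero $K_v$-fixed vector, with $\delta_v$ a unit for almost all $v$. By class field theory, the image of $F^\times$ in $\bigoplus_vF_v^\times/\Nm E_v^\times$ is the kernel of the product of the local quadratic characters. The real places do not split, so $F^\times$ maps onto the sum over the finite places. Hence there is a global $\delta$ which agrees with every $\delta_v$ modulo norms. For this $\delta$, the space $\cS_f$ contains a nonzero pure tensor fixed by $K^\fp K_\fp$, and Lemma \ref{lem:theta} applies.
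\end{proof}

\subsection{Theta constants}

To show that a complex is not Ramanujan, we need $\Theta$ to be nonzero on a $G_\infty$-fixed vector. This amounts to saying that the origin is not a base point of a certain line bundle on an abelian variety. We write $K_v(\fn)=\{g\in G_v\mid(g-1)L_v\subseteq\fn L_v\}$.

\begin{prop}\label{prop:constant}
Let $\fd\mid\fn$. If $F=\Q$, or if $\Nm\fn$ exceeds a constant depending only on $E$, then $\Delta_\fp(\fn)\backslash\B$ is not Ramanujan.
\end{prop}

\begin{proof}
Put $\fm=\fn\fd^{-1}\prod_{\fq\mid\fd}\fq$. Let $\mathfrak D$ be the different of $E/\Q$, and let $M=\fa L$ for a fractional ideal $\fa$. The dual of $M$ with respect to $R(x,y)=\Tr_{E/\Q}(\delta h(x,y))$ is $M^\perp=(\delta\mathfrak D\fa\bar\fa)^{-1}M$. The ideal $\delta\mathfrak D$ is extended from $F$, because the different of $E/F$ is locally generated by an element of trace zero. The norm from the class group of $E$ to that of $F$ is onto, since $E/F$ ramifies at infinity. We can therefore choose $\delta$ and $\fa$ so that
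\[
\delta\mathfrak D\fa\bar\fa=\fm\OO_E,\qquad\text{that is,}\qquad M^\perp=\fm^{-1}M .
\]

Apply Proposition \ref{prop:exist} to each $M_v$, and let $n=\ord_v\fn$. If $v\nmid\fd$, then $j=n$, and $\cW_v$ is fixed by $K[n]=K_v(\fn)$. If $v\mid\fd$, then $j=2(n-d+1)\geq2$ and $2c+j=2n$, so $\cW_v$ is fixed by $K[2n]=K_v(\fn)$. Thus $\cW=\bigotimes_v\cW_v\subset\cS_f$ is fixed pointwise by $\prod_vK_v(\fn)$. It has dimension $[M^\perp:M]^{1/2}$, and $x\in M$ acts on it by a scalar $\xi(x)$ of modulus one, with $\xi(x)\xi(y)=(-1)^{R(x,y)}\xi(x+y)$.

We now pass to classical theta functions, as in \cite{Mum91}. Give $V_\infty=V\otimes_\Q\R$ the complex structure of the CM type $\Phi=\{\sigma\colon E\to\CC\mid\im\sigma\delta<0\}$. Then $R=\im H$ for the positive-definite Hermitian form
\[
H(x,y)=2\sum_{\sigma\in\Phi}|\sigma\delta|\,\sigma h(x,y).
\]
Let $s_\infty\in\cS_\infty$ be the Gaussian (vacuum) vector of $H$. It is an eigenvector of $G_\infty$, hence fixed by it. The map $z\mapsto e^{\pi H(z,z)/2}\rho(z)s_\infty$ is holomorphic on $V_\infty$, and its values span a dense subspace of $\cS_\infty$. For $s\in\cW$ put
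\[
\vartheta_s(z)=e^{\pi H(z,z)/2}\,\Theta(\rho(z)s_\infty\otimes s).
\]
The invariance of $\Theta$ under $\rho(M)$ gives
\[
\vartheta_s(z+x)=A(x,z)\vartheta_s(z),\qquad A(x,z)=\overline{\xi(x)}\,e^{\pi H(z,x)+\pi H(x,x)/2}\qquad(x\in M).
\]
So $\vartheta_s$ is a section of the ample line bundle $\mathcal L$ on $V_\infty/M$ with Appell--Humbert data $(H,\bar\xi)$. The map $s\mapsto\vartheta_s$ is injective by Lemma \ref{lem:theta}(1). Since $\dim H^0(\mathcal L)=[M^\perp:M]^{1/2}$ \cite[\S3.2]{BL}, it is bijective. Now $\vartheta_s(0)=\Theta(s_\infty\otimes s)$, and $\cW$ is spanned by pure tensors. By Lemma \ref{lem:theta}(2), it remains to find a section of $\mathcal L$ which does not vanish at $0$.

If $F=\Q$, then $\fd\neq(1)$, so $\fm=(m)$ with $m\geq2$. The bundle $\mathcal L$ has type $(m,m,m)$, and so it has no base points, by the theorem of Lefschetz \cite[\S4.1]{BL}.

For general $F$, the Poincar\'e series $\vartheta(z)=\sum_{x\in M}A(x,z)^{-1}$ is a section of $\mathcal L$, and
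\begin{equation}\label{eq:poincare}
|\vartheta(0)-1|\leq\sum_{0\neq x\in M}e^{-\pi H(x,x)/2}.
\end{equation}
Let $r=[F:\Q]$. For $0\neq x\in M$, the number $\delta h(x,x)$ is a nonzero element of $\fm\mathfrak D^{-1}$. The inequality of arithmetic and geometric means gives
\[
H(x,x)\geq2r\,\big|\Nm_{E/\Q}(\delta h(x,x))\big|^{1/2r}\geq2r\,(\Nm\fm)^{1/r}(\Nm\mathfrak D)^{-1/2r}.
\]
The rank of $M$ is $6r$, and its minimum tends to infinity with $\Nm\fn$. By a packing argument, the right side of \eqref{eq:poincare} is less than $1$ once $\Nm\fn$ is large in terms of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
If $\fd\nmid\fn$, then at some ramified place $v$ we have $\ord_v\fn\leq d-1$. So $K_v(\fn)$ contains $K[2d-2]$, and is Weil-free by Corollary \ref{cor:vanish}. If $\fd\mid\fn$, then no $K_v(\fn)$ is Weil-free, by Corollary \ref{cor:exist}. Theorem \ref{thm:local-global} gives (1), and with it the positive statements in (2) and (3). The negative ones are Proposition \ref{prop:constant}.
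\end{proof}

\begin{rem}\label{rem:exception}
Let $E=\Q(\zeta_{12})$ and $L=\OO_E^3$, so that $\fd=(1)$. By the mass formula \cite{GHY}, the genus of $L$ has mass
\[
2^{-5}L(0,\varepsilon)\zeta_F(-1)L(-2,\varepsilon)=\tfrac1{32}\cdot\tfrac16\cdot\tfrac16\cdot\tfrac19=\frac1{12^3\cdot6}=\frac1{|U(L)|}.
\]
So the class number is one. The same holds for $G$, since $\det U(L)$ contains all roots of unity of $E$. Hence $\Delta_\fp(1)\backslash\B$ has a single hyperspecial vertex of each type and is Ramanujan, although $\fd\mid(1)$. The exceptional set in Theorem \ref{thm:disc}(3) can thus be nonempty.
\end{rem}

\section{Golden gates and Ramanujan complexes}\label{sec:gates}

We now specialize to $E=\Q[i]$ and $L=\Z[i]^3$, and prove Theorem \ref{thm:main}. By \cite[Thm.~1.3, Prop.~3.5]{EP22}, the group $\Lambda_p$ acts simply-transitively on the hyperspecial vertices of $\B$, and it is the image modulo scalars of
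\[
\Omega_p=\{g\in GU_3(\Z[1/p])\mid g_{11}\equiv g_{22}\equiv g_{33}\equiv1\Mod{2+2i}\}.
\]
This gives the description of $X^{p,N}$ by a Cayley graph, as in \cite[Prop.~3.7]{EP22}, with generators counted with multiplicity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ be the preimage of $\Lambda_p(N)$ in $SU_3(\Z[1/p])$. Then $\Delta=G(\Q)\cap\prod_{\ell\neq p}K_\ell$. Here $K_\ell$ consists of the elements of $SU_3(\Z_\ell)$ which are scalar modulo $N$, and for $\ell=2$ we also require the three diagonal entries to be congruent to a common unit modulo $2+2i$. This $K_2$ is a group by \cite[Lem.~3.11]{EP22}.

We first compare $\overline\Delta$ with $\Lambda_p(N)$. Write $p'=\varpi\bar\varpi$ with $\varpi\in\Z[i]$. Dividing the generators by $\varpi$, we see that every element of $\Lambda_p$ has a representative in $U_3(\Z[1/p])$. Its determinant has the form $i^k(\varpi/\bar\varpi)^l$. If $p\equiv3\Mod4$, this is the cube of a power of $i$, so $\overline\Delta=\Lambda_p(N)$. If $p\equiv1\Mod4$, it is the cube of a unit of norm one exactly when $3\mid l$. So $\overline\Delta=\Lambda_p(N)\cap\ker\chi$, where $\chi$ is a nontrivial unramified cubic character of $P_p\cong PGL_3(\Q_p)$. Then $L^2(\overline\Delta\backslash P_p)$ is a sum of twists of $L^2(\Lambda_p(N)\backslash P_p)$ by powers of $\chi$. In both cases, $X^{p,N}$ is Ramanujan if and only if $\Delta\backslash\B$ is.

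\emph{(2,3)} Suppose that $4\nmid N$. The matrix $g_0$ of Corollary \ref{cor:gauss} is congruent to $I$ modulo $2$, and its diagonal entries are $-\frac13\equiv1\Mod4$. So $K_2$ contains $g_0$, as well as all $g\equiv I\Mod4$, and is Weil-free. By Theorem \ref{thm:local-global}, $\Delta$ is Ramanujan in all weights, and in particular $X^{p,N}$ is Ramanujan.

If $4\mid N$, then $L^2(\Lambda_p(4)\backslash P_p)\subseteq L^2(\Lambda_p(N)\backslash P_p)$, so we may assume that $N=4$. As $(\Z[i]/4)^\times$ is a $2$-group, a matrix of determinant one which is scalar modulo $4$ is congruent to $I$. Hence $\Delta=\Delta_p(4)$, and $X^{p,4}$ is not Ramanujan by Theorem \ref{thm:disc}(2).

\emph{(1)} Take $N=1$. Since $\Delta$ is Ramanujan in all weights, every irreducible spherical $P_p$-subrepresentation of $L^2(\Lambda_p\backslash(PU(3)\times P_p))$ is one-dimensional or tempered. A function spanning a one-dimensional one is invariant under $G_p$, and hence under $PU(3)$, because $\Delta$ is dense in $SU(3)$. It is thus a $\Lambda_p$-invariant function on the hyperspecial vertices of $\B$, and so it is constant. This verifies the hypothesis of \cite[Cor.~4.3]{EP22}, which gives the statement on the spectrum. It is also the hypothesis of \cite[Prop.~4.6]{EP22}, which gives almost-optimal almost-covering of $PU(3)$. By \S\ref{sub:ram}, $S_p$ is a golden gate set.
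\end{proof}

The failure at level $4$ can also be seen by hand.

\begin{example}
For $g\in\Omega_p$, the off-diagonal entries are either all congruent to $0$ or all congruent to $1+i$ modulo $2$ \cite[proof of Prop.~3.4]{EP22}. It follows by multiplying out that
\[
\kappa(g)=1+g_{12}+g_{23}+g_{31}\ \in\ \big(\Z[i]/(2+2i)\big)^\times\cong\{\pm1,\pm i\}
\]
is a character of $\Omega_p$. It factors through $G_{p,4}$. For $p=5$, the $31$ generators of one color are listed in \cite[Ex.~3.9]{EP22}. On them $\kappa$ takes the value $1$ three times, $-1$ twelve times and $-i$ sixteen times. So a colored adjacency operator of $X^{5,4}$ has the eigenvalue $-9-16i$. Its modulus $\sqrt{337}$ is smaller than the trivial value $31$ and larger than the Ramanujan bound $3p=15$.
\end{example}

\end{document}
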